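# Conjunction Inference from Cluster-Extent Thresholded Images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluster-extent thresholding is the standard method for declaring activation in a statistical image. When several images have been thresholded in this way, it is tempting to read their overlap as evidence of shared activation, although no individual voxel has been declared active. We determine when this reading is justified. For $M$ arbitrarily dependent images in $d$ dimensions, we study the best simultaneous lower confidence bound, implied by the cluster-extent guarantee, for the number of voxels active in at least $u$ images. If $u>d$, the bound vanishes once the extent thresholds exceed a constant. If $u\le d$ and all extent thresholds equal $k$, it certifies a proportion of order exactly $k^{-u/(d-u+1)}$ of any sufficiently thick overlap. We also find the exact order for arbitrary unequal thresholds, by proving a multiscale extension of the Karasev–Matdinov theorem on colourings of the cube. For two planar images with $k$ divisible by four, the limiting proportion is exactly $1/\{(k/4+1)^2+1\}$.

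*Keywords: Cluster Inference, Conjunction Analysis, True Discovery Proportion, Hex Theorem*

## 1 Introduction

In neuroimaging, signal is usually detected by thresholding an image of test statistics and retaining the connected clusters with more than $k$ voxels (Friston et al., 1994). Many studies produce several such images, one for each task or group. The natural questions are then "Is there a location here that responds to *every* task?" and "How much of this region responds to *at least $u$* of them?".

For voxelwise inference these questions are well understood. Nichols et al. (2005) test a conjunction by requiring significance in each image, and Benjamini and Heller (2008) treat partial conjunctions. Such arguments do not transfer to clusters. A significant cluster is only known to contain signal somewhere (Woo et al., 2014), so the signals in two coincident clusters may occupy disjoint sets of voxels.

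For a single image, Goeman et al. (2023) showed that more can be said. With the stated confidence, the inactive supra-threshold voxels form components of size at most $k$, so a large cluster must contain enough active voxels to separate them. This yields simultaneous lower bounds on the number of active voxels. To our knowledge, it has remained unknown whether cluster-extent inference supports any such bound for a conjunction.

We resolve this question by studying a covering problem. Each image supplies a set of inactive voxels with small components, and a voxel is jointly active when none of these sets covers it. The Hex theorem (Gale, 1979) shows that $d$ such sets cannot cover a large cube in $\mathbb Z^d$. Karasev (2013) and Matdinov (2013), proving a conjecture of Matoušek and Přívětivý (2008), showed that if $u\le d$ sets cover a cube of side $n$, then some component has at least $c\,n^{d-u+1}$ voxels.

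Applied to disjoint subcubes, their theorem leaves a proportion of order at least $k^{-d/(d-u+1)}$ uncovered. We show that the true order is $k^{-u/(d-u+1)}$. For two three-dimensional images, this replaces $k^{-3/2}$ by $k^{-1}$. We also allow each set its own component bound, in which case $u$ different length scales appear.

Section 2 defines the confidence bound and determines its order in every dimension. Section 3 gives the exact constant for two planar images, and Section 4 discusses limitations. The proofs of the main results follow as Supplementary Theory.

## 2 Confidence Bounds for Conjunctions

### 2.1 Notation

Distinct voxels $x,y\in\mathbb Z^d$ are *neighbours* if $\|x-y\|_\infty=1$. For $d=3$ this is 26-connectivity. We write $\chi(N)$ for the size of the largest connected component of $N\subseteq\mathbb Z^d$, with $\chi(\emptyset)=0$. A *cube of side $n$* is a translate of $\{1,\dots,n\}^d$.

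Let $S\subset\mathbb Z^d$ be a finite mask. Image $i\in\{1,\dots,M\}$ has an unknown active set $A_i\subseteq S$, an observed supra-threshold set $Z_i\subseteq S$, and an integer extent threshold $k_i\ge1$. We number the images so that $k_1\le\dots\le k_M$.

For a family of sets $B=(B_1,\dots,B_M)$ and $1\le u\le M$, let $F_u(B)$ be the set of voxels lying in at least $u$ of them. Our target is $|V\cap F_u(A)|$, where the region $V\subseteq S$ may be chosen after seeing the data. The case $u=M$ is the full conjunction.

### 2.2 Assumptions

**Assumption 2.1.** For a given $\alpha\in(0,1)$,
$$\mathbb P\big[\chi(Z_i\setminus A_i)\le k_i\text{ for all }i\big]\ge1-\alpha .$$

*Remark.* For $M=1$ this is the guarantee used by Goeman et al. (2023). For general $M$ it follows from thresholding each image at level $\alpha/M$, whatever the dependence between images. For instance, suppose that $Z_i=\{\mu_i+\epsilon_i>z_i\}$ with $\mu_i\le0$ outside $A_i$. Then $Z_i\setminus A_i\subseteq\{\epsilon_i>z_i\}$, so $k_i$ may be any $(1-\alpha/M)$-quantile of $\chi(\{\epsilon_i>z_i\})$.

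### 2.3 Theory

As in Genovese and Wasserman (2006) and Goeman and Solari (2011), we minimise over all configurations compatible with the data:
$$a_u(V)=\min\big\{|V\cap F_u(B)|:\ B_i\subseteq S,\ \chi(Z_i\setminus B_i)\le k_i\text{ for all }i\big\}.$$
For $M=1$ this is the bound in Theorem 1 of Goeman et al. (2023). It expresses exactly what Assumption 2.1 implies.

**Proposition 2.1.** *With probability at least $1-\alpha$, we have $a_u(V)\le|V\cap F_u(A)|$ for all $u$ and $V$. Conversely, fix the thresholds. Any function of $(Z_1,\dots,Z_M)$ that is a $(1-\alpha)$ lower confidence bound for $|V\cap F_u(A)|$ whenever Assumption 2.1 holds is at most $a_u(V)$.*

*Proof.* On the event in Assumption 2.1, the choice $B=A$ is feasible. For the converse, fix any value of $(Z_1,\dots,Z_M)$ and a minimiser $B$. The model in which $A=B$ and the $Z_i$ surely take this value satisfies the assumption. ∎

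The question is therefore how large $a_u(V)$ is. For $u\le d$, define length scales recursively by
$$L_s^{\,d-u+s}=k_s\,L_1\cdots L_{s-1},\qquad s=1,\dots,u. \tag{1}$$
Comparing consecutive equations shows that $1\le L_1\le\dots\le L_u$. If all thresholds equal $k$, then every $L_s$ equals $k^{1/(d-u+1)}$.

**Theorem 2.2.** *There are constants $c,C>0$, depending only on $d$ and $M$, such that the following hold for all thresholds, all $Z_1,\dots,Z_M$ and all $V\subseteq S$.*

*(a) Let $u\le d$, and let $W$ be the union of all cubes of side at least $CL_u$ contained in $V\cap Z_1\cap\dots\cap Z_u$. Then*
$$\frac{c\,|W|}{L_1\cdots L_u}\ \le\ a_u(V)\ \le\ \frac{C\,|V|}{L_1\cdots L_u}.$$

*(b) If $u\le d$ and $V$ lies in a cube of side at most $cL_u$, then $a_u(V)=0$.*

*(c) If $u>d$ and $k_1\ge(M-u+d)^d$, then $a_u(V)=0$.*

Thus a cubical overlap becomes informative when its side reaches order $L_u$. Beyond that size, the certified proportion has order $1/(L_1\cdots L_u)$. Part (c) rests on a classical covering by shifted grids. The new content lies in parts (a) and (b).

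**Example 2.1.** For three-dimensional images with a common large threshold $k$, the orders are as follows.

| Active in at least | Side of cube required | Certified proportion |
|---|---|---|
| one image | $k^{1/3}$ | $k^{-1/3}$ |
| two images | $k^{1/2}$ | $k^{-1}$ |
| three images | $k$ | $k^{-3}$ |
| four or more images | no side suffices | $0$ |

**Example 2.2.** Large volume cannot replace thickness. Let $M=2$, and let $Z_1=Z_2=V$ be a long box whose cross-sections have at most $k_1$ voxels. Both images contain a significant cluster. However, the first image could be active on the even cross-sections and the second on the odd ones, so $a_2(V)=0$ however long the box is.

Taking $M=u$ and $Z_i=V=S$ gives a purely combinatorial consequence.

**Corollary 2.3.** *Let $u\le d$. A cube of side $n$ can be covered by sets $N_1,\dots,N_u$ with $\chi(N_i)\le k_i$ if $n\le cL_u$, and cannot be so covered if $n\ge CL_u$.*

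For equal thresholds this recovers the Karasev–Matdinov theorem. For two sets, the critical side has order $(k_1k_2)^{1/2}$ in the plane and $k_1^{1/6}k_2^{1/3}$ in three dimensions.

## 3 Two Images in the Plane

For two planar images with a common threshold, Theorem 2.2 gives a proportion of order $k^{-2}$. Here the constant can be identified.

**Theorem 3.1.** *Let $d=M=2$, $k_1=k_2=k$ and $q=(k/4+1)^2$. If $V\subseteq Z_1\cap Z_2$ is a square of side $n$, then*
$$\frac{n^2-(2n+1)q}{q+1}\ \le\ a_2(V)\ \le\ \frac{n^2}{(\lfloor k/4\rfloor+1)^2+1}.$$
*In particular, if $4$ divides $k$, then $a_2(V)/n^2\to1/(q+1)$ as $n\to\infty$.*

For example, the limiting proportion is $1/10$ when $k=8$ and $1/37$ when $k=20$. A least favourable configuration is a Pythagorean tiling of the plane by large squares and single pixels. The two images are inactive on alternating concentric rings of each large square, and only the single pixels are jointly active.

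## 4 Conclusion and Discussion

Cluster-extent thresholding does support conjunction statements, simultaneously over all regions and under arbitrary dependence. The dimension of the images limits how many conditions such a statement can involve, and the certified proportion falls rapidly as that limit is approached.

Our optimality and impossibility statements are relative to Assumption 2.1. A method that uses voxel heights, or further properties of the noise, may conclude more. In particular, at realistic extent thresholds, a conjunction of four three-dimensional images requires such information.

The constants obtained for Theorem 2.2 are too crude for numerical use, and we do not give a fast algorithm for $a_u(V)$. The bound is superadditive over disjoint regions, so values computed on pieces of $V$ may be added to give a valid bound. The sharp constants in three dimensions remain open.

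## Supplementary Theory

### S1 The lower bound

**Proposition S1.** *Let $u\le d$. There are $c,C>0$, depending only on $d$, with the following property. If $Q$ is a cube of side $n\ge CL_u$ and $N_1,\dots,N_u\subseteq Q$ satisfy $\chi(N_i)\le k_i$, then $D=Q\setminus\bigcup_iN_i$ has at least $cn^d/(L_1\cdots L_u)$ voxels.*

We encode the interfaces between components as cochains, as in Matdinov (2013), and fill them by descending induction, as in Gromov (2010) and Karasev (2013). The additional step is to remove one set at a time, each at its own scale. Components that are too costly to fill are merged into $D$, and we track the cost of doing so.

Regard $Q$ as the vertex set of a cubical complex. All chains and cochains have coefficients in $\mathbb F_2$. The coboundary is $\delta$, and $|z|$ is the size of the support of $z$. Put $\beta=2^{d+1}$.

#### S1.1 Filling a small cocycle

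The following is a discrete form of the deformation argument of Federer and Fleming (1960).

**Lemma S1.1.** *Let $1\le\ell\le n$ be an integer, and let $z$ be a $j$-cocycle with $|z|\le\ell^{d-j}/2$. If $j=0$, then $z=0$. If $j\ge1$, then $z=\delta y$ for some $y$ with $|y|\le\beta\ell|z|$.*

*Proof.* On the path $\{1,\dots,n\}$, mark a uniformly random residue class modulo $\ell$. Let $r(x)$ be the largest marked point not exceeding $x$, or the first marked point if there is none. Extend $r$ to a chain map by sending $[x,x+1]$ to the path between $r(x)$ and $r(x+1)$. Let $h(x)$ be the path between $x$ and $r(x)$, and let $h$ vanish on edges. Then $\partial h+h\partial=1+r$.

Each edge occurs in $r(e)$ for at most one edge $e$, and in $h(x)$ for at most $\ell$ points $x$. Each point is marked with probability $1/\ell$. It has at most $2\ell$ preimages under $r$ if marked, and none otherwise.

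Make this construction independently in each coordinate $a=1,\dots,d$, and let $R_a,H_a$ be the transposed operators on the cochains of $Q$. For every fixed cochain $g$,
$$\delta H_a+H_a\delta=1+R_a,\qquad |H_ag|\le\ell|g|,\qquad \mathbb E|R_ag|\le2|g|.$$
Put $z_0=z$ and $z_a=R_az_{a-1}$. These are cocycles, so $y=\sum_aH_az_{a-1}$ satisfies $\delta y=z+z_d$ and $\mathbb E|y|\le2^d\ell|z|$. When $j=0$, we have $y=0$.

A $j$-face has $d-j$ constant coordinates, and it contributes to $z_d$ only if all of them are marked. Hence $\mathbb P[z_d\ne0]\le|z|\ell^{j-d}\le1/2$. Some outcome therefore has both $z_d=0$ and $|y|\le2^{d+1}\ell|z|$. ∎

#### S1.2 Removing one colour

Consider a finite set of *labels*. One label, $*$, is uncoloured, and each of the others has one of $m$ colours. A set of labels is *rainbow* if no two of its members share a colour. We abbreviate $\sigma\cup\{v\}$ to $\sigma v$.

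A *system of order $m$* assigns to each non-empty set of labels $\sigma$ a cochain $z_\sigma$ of degree $|\sigma|-1$, zero unless $\sigma$ is rainbow, such that
$$\delta z_\sigma=\sum_{v\notin\sigma}z_{\sigma v},\qquad\sum_vz_{\{v\}}=1. \tag{2}$$
The *weight* of a label $v$ at scale $\ell$ is
$$w(v)=\sum_{\sigma\ni v}\ell^{|\sigma|-m-1}|z_\sigma|.$$
Rainbow sets have at most $m+1$ members, so weights do not increase with $\ell$.

Put $\Gamma=d!\,\beta^d$, $\varepsilon=1/(2\Gamma)$ and $C_0=2+2^d\beta\Gamma$.

**Lemma S1.2.** *Consider a system of order $m$, where $1\le m\le d$, and an integer scale $1\le\ell\le n$. Choose a colour, and call a label $v$ of that colour heavy if $w(v)>\varepsilon\ell^{d-m}$. After all labels of that colour are discarded, the remaining labels carry a system of order $m-1$ whose weights at scale $\ell$ satisfy*
$$w'(x)\le C_0\ell\,w(x)\quad(x\ne*),\qquad w'(*)\le C_0\ell\,w(*)+\ell\sum_{v\text{ heavy}}w(v).$$

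*Proof.* Throughout, $v$ denotes a label of the chosen colour, $x$ a remaining label, and $\rho,\pi$ sets of remaining labels. For each $v$ we construct cochains $y_{v,\rho}$ of degree $|\rho|-1$, zero if $\rho$ is empty or not rainbow, such that
$$\delta y_{v,\rho}=z_{\rho v}+\sum_{x\notin\rho}y_{v,\rho x}\qquad\text{for every }\rho,\text{ including }\rho=\emptyset. \tag{3}$$

*Heavy labels.* Put $y_{v,\rho}=z_{(\rho\setminus\{*\})v}$ if $*\in\rho$, and $y_{v,\rho}=0$ otherwise. If $*\in\rho$, then (3) is the first identity of (2) for $(\rho\setminus\{*\})v$. If $*\notin\rho$, the right side of (3) is $z_{\rho v}+z_{\rho v}=0$.

*Other labels.* Use descending induction on $|\rho|$. Let $g_\rho$ be the right side of (3), which vanishes unless $\rho$ is rainbow. By (2) and the induction hypothesis,
$$\delta g_\rho=\sum_{x\notin\rho}z_{\rho vx}+\sum_{x\notin\rho}\Big(z_{\rho xv}+\sum_{x'\notin\rho x}y_{v,\rho xx'}\Big)=0,$$
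because every term occurs twice. We maintain the bound $|y_{v,\pi}|\le\beta\ell|g_\pi|$. Applying it repeatedly to the strict supersets of $\rho$ gives
$$|g_\rho|\le\sum_{\pi\supseteq\rho}|\pi\setminus\rho|!\,(\beta\ell)^{|\pi\setminus\rho|}|z_{\pi v}|\le\Gamma\sum_{\pi\supseteq\rho}\ell^{|\pi|-|\rho|}|z_{\pi v}|. \tag{4}$$
This is at most $\Gamma\ell^{m-|\rho|}w(v)\le\ell^{d-|\rho|}/2$. Lemma S1.1 now supplies $y_{v,\rho}$ when $\rho\ne\emptyset$, and shows that $g_\emptyset=0$. Thus (3) holds.

*The new system.* Define $z'_\rho=z_\rho+\sum_vy_{v,\rho}$. In $\delta z'_\rho$, the terms $z_{\rho v}$ from (2) and (3) cancel, leaving $\sum_{x\notin\rho}z'_{\rho x}$. Equation (3) with $\rho=\emptyset$ gives
$$\sum_xz'_{\{x\}}=\sum_xz_{\{x\}}+\sum_vz_{\{v\}}=1.$$

*The new weights.* We compare
$$w'(x)=\sum_{\rho\ni x}\ell^{|\rho|-m}|z'_\rho|\qquad\text{with}\qquad\ell\,w(x)=\sum_{\sigma\ni x}\ell^{|\sigma|-m}|z_\sigma|.$$
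The terms $z_\rho$ contribute at most $\ell w(x)$. The heavy labels contribute at most $\ell w(x)$ if $x\ne*$, and at most $\ell\sum_{v\text{ heavy}}w(v)$ if $x=*$. For the other labels, (4) gives
$$\ell^{|\rho|-m}|y_{v,\rho}|\le\beta\Gamma\sum_{\pi\supseteq\rho}\ell^{|\pi v|-m}|z_{\pi v}|.$$
Each rainbow $\pi$ has at most $2^d$ subsets, so these labels contribute at most $2^d\beta\Gamma\ell w(x)$. ∎

#### S1.3 Proof of Proposition S1

*The initial system.* Shrinking the sets if necessary, we may assume that the $N_i$ are disjoint. Label each voxel of $N_i$ by its component, and give that label colour $i$. Label the voxels of $D$ by $*$. For a label $v$ of colour $i$, write $k(v)=k_i$.

A $j$-face has $j!$ increasing edge paths from its least vertex to its greatest. For $|\sigma|=j+1$, let the value of $z_\sigma$ on that face be the parity of the number of such paths whose vertices carry exactly the labels $\sigma$. The vertices of a face are pairwise neighbours, so $z_\sigma=0$ unless $\sigma$ is rainbow.

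These paths are the simplices of the standard triangulation of the face. Subdivision is a chain map, and the labelling is a simplicial map to the full simplex on the labels. The cochain $z_\sigma$ is the pull-back of the indicator of $\sigma$ under their composition, so (2) holds. We thus have a system of order $u$.

Each voxel lies on at most $\kappa=3^dd!$ of the paths. Hence
$$\sum_{\sigma\ni v}|z_\sigma|\le\kappa k(v)\quad(v\ne*),\qquad\sum_{\sigma\ni*}|z_\sigma|\le\kappa|D|. \tag{5}$$

*The scales.* For $s=1,\dots,u$, put
$$\gamma_s=\frac{2\kappa}{\varepsilon}\prod_{i<s}(2C_0\gamma_i),\qquad\ell_s=\lceil\gamma_sL_s\rceil.$$
Set $\ell_{u+1}=\ell_u$, and let $P_s=\kappa\prod_{i<s}(C_0\ell_i)$ for $s\le u+1$. Taking $C=\gamma_u$ ensures that $\ell_1\le\dots\le\ell_u\le n$. Since $d-u+s\ge1$ and $\ell_i\le2\gamma_iL_i$, equation (1) gives
$$\ell_s^{\,d-u+s}\ge\gamma_sk_sL_1\cdots L_{s-1}\ge2P_sk_s/\varepsilon\qquad(s\le u). \tag{6}$$

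*The iteration.* At stage $s=1,\dots,u$, the system has order $m=u-s+1$, and we remove colour $s$ at scale $\ell_s$. Stage $u+1$ refers to the final system.

Let $w_s$ denote the weights at scale $\ell_s$ at the start of stage $s$. Let $\tau_s(v)$ be the part of $w_s(v)$ coming from sets of size $m+1$. Every rainbow set of that size contains $*$, so
$$\sum_{v\ne*}\tau_s(v)\le d\,w_s(*). \tag{7}$$
Define
$$e_s(v)=\big(w_s(v)-P_sk(v)/\ell_s\big)_+,\qquad E_s=w_s(*)+\sum_{v\ne*}e_s(v).$$
By (5), we have $e_1(v)\le\tau_1(v)$. Together with (7), this gives $E_1\le(d+1)\kappa|D|$.

Inequality (6) says that $P_sk_s/\ell_s\le\frac12\varepsilon\ell_s^{d-m}$. Every heavy label at stage $s$ therefore has $w_s(v)\le2e_s(v)$. Lemma S1.2 and $\ell_{s+1}\ge\ell_s$ now give
$$w_{s+1}(*)\le C_0\ell_sE_s .$$

When the scale changes from $\ell_s$ to $\ell_{s+1}$, every term of a weight other than those in $\tau_{s+1}$ is multiplied by at most $\ell_s/\ell_{s+1}$. For a remaining label $v\ne*$, it follows that
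$$w_{s+1}(v)\le\tau_{s+1}(v)+\frac{\ell_s}{\ell_{s+1}}C_0\ell_sw_s(v)\le\tau_{s+1}(v)+C_0\ell_se_s(v)+\frac{P_{s+1}k(v)}{\ell_{s+1}}.$$
Hence $e_{s+1}(v)\le\tau_{s+1}(v)+C_0\ell_se_s(v)$. Summing and using (7), we obtain
$$E_{s+1}\le(d+2)C_0\ell_sE_s.$$

At the end only $*$ remains. By (2), $z_{\{*\}}=1$, so $E_{u+1}=n^d$. Therefore
$$n^d\le(d+1)\kappa\,\{(d+2)C_0\}^u\,\ell_1\cdots\ell_u\,|D|.$$
Since $\ell_s\le2\gamma_sL_s$, the proposition follows. ∎

### S2 The matching construction

**Proposition S2.** *Let $u\le\min(d,M)$. There are $c,C>0$, depending only on $d$ and $M$, with the following property. For every finite $V$, there are sets $N_1,\dots,N_M$ with $\chi(N_j)\le k_j$ such that at most $C|V|/(L_1\cdots L_u)$ voxels of $V$ are missing from $u$ or more of them. If $V$ lies in a cube of side at most $cL_u$, the sets can be chosen so that there are no such voxels.*

*Proof.* Implied constants below depend only on $d$ and $M$.

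*The sets.* For $1\le i\le u$ and $1\le a\le d$, define the linear forms
$$f_{i,a}(x)=\eta\sum_{b=1}^d(id+a)^{b-1}x_b.$$
Here $\eta=\eta(d)>0$ is chosen so that each form changes by at most $1$ between neighbours. By the Vandermonde determinant, any $d$ of these forms are linearly independent.

Take scales $1\le\Lambda_1\le\dots\le\Lambda_u$, and independent shifts $\theta_{i,a}$ uniform on $[0,\Lambda_i)$. Define
$$r_i(x)=\min_a\operatorname{dist}\big(f_{i,a}(x)+\theta_{i,a},\,\Lambda_i\mathbb Z\big),\qquad t_i(x)=\lfloor r_i(x)\rfloor.$$
Both functions change by at most $1$ between neighbours. Put
$$D=\{x:t_i(x)<M\text{ for all }i\le u\},$$
$$N_j=\{x\notin D:\ t_i(x)\not\equiv j-i\pmod M\text{ for all }i<u\}.$$
For a voxel outside $D$, each $i<u$ excludes exactly one $j$. Such a voxel is therefore missing from at most $u-1$ of the sets.

*The size of $D$.* By independence,
$$\mathbb E|D\cap V|\le|V|\prod_{i\le u}\frac{2dM}{\Lambda_i}. \tag{8}$$
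Suppose that $V$ lies in a cube of side $n$, and fix a voxel $x_0$ of that cube. If $D$ meets $V$, then $r_u(x_0)<M+n$. Hence
$$\mathbb P[D\cap V\ne\emptyset]\le2d(M+1)n/\Lambda_u. \tag{9}$$

*The size of a component.* Fix the shifts, and let $K$ be a component of $N_j$. For each $i<u$, the values of $t_i$ on $K$ form an interval of integers avoiding a residue class. There are thus fewer than $M$ of them.

We claim that $t_s\ge1$ throughout $K$ for some $s\le\min(j,u)$. If $j<u$, take $s=j$. Suppose that $j\ge u$ and that every $t_i$ with $i<u$ vanishes somewhere on $K$. Then all of these functions are less than $M$ on $K$. As $K$ avoids $D$, we may take $s=u$.

For this $s$, none of the $d$ functions $f_{s,a}+\theta_{s,a}$ can cross $\Lambda_s\mathbb Z$ along a path in $K$. Hence $K$ has diameter $O(\Lambda_s)$.

Divide $K$ into at most $d^{u-1}$ parts, according to which index $a(i)$ attains the minimum in $r_i$ for each $i<u$. On one such part, $f_{i,a(i)}$ is confined modulo $\Lambda_i$ to two intervals of length $M$. Its values are therefore covered by $O(1+\Lambda_s/\Lambda_i)$ unit intervals.

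Complete these $u-1$ forms to a basis using $d-u+1$ of the forms $f_{u,a}$. The values of each added form are covered by $O(\Lambda_s)$ unit intervals. Specifying a unit interval for each form in the basis leaves $O(1)$ voxels. Consequently, for some constant $C_1\ge1$,
$$|K|\le C_1\Lambda_s^{d-u+1}\prod_{i<s}\frac{\Lambda_s}{\Lambda_i}=\frac{C_1\Lambda_s^{d-u+s}}{\Lambda_1\cdots\Lambda_{s-1}}. \tag{10}$$

*Choice of scales.* If $k_1\ge C_1$, take $\Lambda_i=C_1^{-1/(d-u+1)}L_i\ge1$. By (1), the right side of (10) equals $k_s\le k_j$. Both assertions then follow from (8) and (9).

If $k_1<C_1$, then $1\le L_1<C_1$, and we use induction on $u$. For $u=1$, take all sets empty. The first assertion is immediate, and the second is vacuous when $c<1/C_1$. For $u>1$, take $N_1=\emptyset$ and apply the proposition with $(u-1,M-1)$ to $k_2,\dots,k_M$. The resulting scales obey (1) for $s=2,\dots,u$ with the factor $L_1$ omitted. They are thus within constant factors of $L_2,\dots,L_u$, which completes the induction. ∎

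### S3 Proof of Theorem 2.2

Suppose that $\chi(N_j)\le k_j$ for all $j$. Then $B_j=S\setminus N_j$ is feasible in the definition of $a_u$, and $F_u(B)$ consists of the voxels of $S$ missing from at least $u$ of the $N_j$. Proposition S2 therefore gives part (b) and the upper bound in part (a).

For the lower bound, choose a maximal family of disjoint cubes of side $\lceil CL_u\rceil$ in $V\cap Z_1\cap\dots\cap Z_u$. Their concentric triples cover $W$, so their total size is at least $3^{-d}|W|$. Let $B$ be feasible. In each cube $Q$ of the family, apply Proposition S1 to $N_i=Q\setminus B_i$ for $i\le u$. The uncovered voxels lie in $B_1\cap\dots\cap B_u\subseteq F_u(B)$. Summing over the cubes proves (a).

For (c), we use shifted grids, as in Ostrand (1965). Let $M'=M-u+d+1\le M$. For $j\le M'$, let $N_j$ consist of the voxels with no coordinate congruent to $j$ modulo $M'$. Let the remaining sets be empty. Every component has $(M'-1)^d\le k_1$ voxels, and each voxel is missing from at most $d+M-M'=u-1$ sets. ∎

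### S4 Proof of Theorem 3.1

Since $V\subseteq Z_1\cap Z_2$, the quantity $a_2(V)$ is the least size of $D$ over all partitions $V=N_1\cup N_2\cup D$ with $\chi(N_1),\chi(N_2)\le k$.

#### S4.1 The upper bound

Let $L=\lfloor k/4\rfloor+1$. Translate a square of side $L$ by the vectors $a(L,1)+b(-1,L)$, where $a,b\in\mathbb Z$. These vectors have maximum norm $L$ when $a^2+b^2=1$, and greater than $L$ when $a^2+b^2\ge2$. The squares are therefore disjoint, and neighbouring squares have opposite parities of $a+b$.

Colour the concentric rings of each square alternately, choosing the colour of the outer ring by the parity of $a+b$. Each monochromatic component is a single ring, with at most $\max(1,4L-4)\le k$ pixels. The lattice has index $L^2+1$, so the uncoloured pixels have density $1/(L^2+1)$. Averaging over translations gives the bound.

#### S4.2 The lower bound

Fix a partition. Give $N_i$ colour $i$, and call all other pixels of $\mathbb Z^2$ *blank*. A *body* is a monochromatic component, and a *block* is a $2\times2$ square of pixels. Two neighbours are *linked* unless they are diagonal neighbours and at least one of them is blank.

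*Step 1: absorbing enclosed pixels.* For a body $K$, let $\Omega$ be the set of pixels joined to the outside of $V$ by a linked path avoiding $K$. If some pixels lie outside $K\cup\Omega$, *absorb* all of them by giving them the colour of $K$. Every other body either lies in $\Omega$ or is absorbed entirely.

Suppose that an absorbed pixel $p$ has a neighbour $p'\in\Omega$. They are not linked, so they are diagonal neighbours and one of them was blank. The other two pixels of their block are linked to both, and hence belong to $K$. In particular, $p'$ does not have the colour of $K$.

A straight line of pixels starting at an absorbed pixel meets $K$ before it meets $\Omega$. Thus $K$ and the absorbed pixels together form exactly one body. The operation reduces the number of side-adjacent pairs in different states, so repeating it terminates.

From now on, bodies and blank pixels refer to the final configuration. Let $D'\subseteq D$ be the set of blank pixels remaining in $V$. For every body $K$, each pixel outside $K$ is now joined to the outside of $V$ by a linked path avoiding $K$.

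*Step 2: the area of a body.* Call a pixel *old* if it was never absorbed. The old pixels of a body $K$ lie in one original component, so there are at most $k$ of them.

Let $p\in K$ be a pixel that is not old, and consider its last absorption. Step 1 shows that all side neighbours of $p$ lie in $K$. Call $p$ *exceptional* if it has a diagonal neighbour $p'\notin K$. In that case, the other two pixels of the block belong to $K$ and are side-adjacent to $p'$. These two pixels and $p'$ must therefore be old. By Step 1, either $p\in D$ or $p'$ is still blank.

Let $e(K)$ be the number of exceptional pixels of $K$. Each has two old side neighbours in $K$, so $e(K)\le2k$. At most $k+e(K)$ pixels of $K$ have a neighbour outside $K$.

Let $I$ be the set of pixels of $K$ having no neighbour outside $K$. If $I\ne\emptyset$, the planar Brunn–Minkowski inequality, applied to the corresponding unions of unit squares, gives $\sqrt{|K|}\ge\sqrt{|I|}+2$. Hence $|K\setminus I|\ge4\sqrt{|K|}-4$, and this also holds when $I=\emptyset$. Therefore
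$$|K|\le\Big(\frac{k+e(K)}4+1\Big)^2\le q+\frac{k+2}4\,e(K)\le q\Big(1+\frac{e(K)}2\Big). \tag{11}$$

Write $\sum_Ke(K)=e_1+e_2$, where $e_1$ counts the exceptional pixels in $D$. Then $e_1\le|D|-|D'|$. The other $e_2$ exceptional pixels determine distinct blocks, each consisting of one blank pixel and three pixels of one colour.

*Step 3: the Euler characteristic.* Represent each body by its union of closed unit squares. Let $b$ be the number of bodies and $h$ their total number of holes. Call a block a *crossing* if one diagonal has colour 1 and the other has colour 2, and let $x$ be the number of crossings.

The Euler characteristic of a union of closed pixels is one quarter of a sum over blocks (Gray, 1971). A block contributes $1$ if it contains one pixel of the set, $-1$ if it contains three, $-2$ if it contains exactly a diagonal pair, and $0$ otherwise.

Add these contributions for the two colours. A block without blank pixels contributes $-4$ if it is a crossing, and $0$ otherwise. A block with $t\ge1$ blank pixels contributes at most $t$. Each of the $e_2$ blocks from Step 2 contributes $-1=t-2$. The blocks meeting $V$ contain $4|D'|+8n+4$ blank pixels, counted with multiplicity. Hence
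$$b-h\le|D'|+2n+1-x-e_2/2. \tag{12}$$

*Step 4: there are at most $x$ holes.* Draw the neighbour graph of each body with straight edges between pixel centres. To a mod 2 cycle in this graph, assign the vector in $\mathbb F_2^{\,x}$ recording the crossings at which it uses a diagonal.

Fix a body $K$. Every loop in its union of squares is homotopic, within that union, to a closed walk in its graph. By planar duality, every assignment of mod 2 winding numbers to the holes of $K$ is therefore realised by a cycle.

Suppose that a cycle in $K$ has zero vector. If the segment between two linked pixels outside $K$ crossed this cycle, it would do so along the diagonal of a block. Both pixels would then be non-blank neighbours of $K$, so the block would be a crossing used by the cycle, which is impossible. By Step 1, the cycle thus has winding number zero modulo 2 about every hole.

The vectors of the cycles in $K$ consequently span a space whose dimension is at least the number of holes of $K$. Let $U_i\subseteq\mathbb F_2^{\,x}$ be the span of the vectors of all cycles of colour $i$. Different bodies of the same colour use disjoint sets of crossings, so $\dim U_1+\dim U_2\ge h$.

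Cycles of different colours meet only at the centres of crossings, where they cross transversally. Two cycles in the plane cross an even number of times. Hence $U_1$ and $U_2$ are orthogonal, and $h\le\dim U_1+\dim U_2\le x$.

*Step 5: conclusion.* By (12) and Step 4, we have $b+e_2/2\le|D'|+2n+1$. Summing (11) over the bodies gives
$$n^2\le|D'|+q\Big(b+\frac{e_1+e_2}2\Big)\le|D'|+q\Big(|D'|+2n+1+\frac{e_1}2\Big)\le(q+1)|D|+(2n+1)q.$$
This is the required bound. ∎
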